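\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbf F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Uniqueness for phase transitions]{Uniqueness and non-uniqueness\\ for degenerate phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Cauchy-Dirichlet problem for the degenerate two-phase Stefan problem is not well posed. For every $p>2$ there is a H\"older continuous boundary temperature on a ball for which the model equation has a continuum of solutions, all continuous up to the boundary. With a measurable conductivity this happens already for linear diffusion, in the energy class, and for every H\"older exponent below one. In the opposite direction, we prove a comparison principle for measurable, time dependent coefficients, and deduce uniqueness for generic data and for several explicit classes of data.
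\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks whether the data determine the solution of the degenerate ($p\ge2$) two-phase Stefan problem
\begin{equation}\label{CD}
\begin{cases}
\partial_t\big[u+H_0(u)\big]\ni\dv\big(|Du|^{p-2}Du\big)&\text{in }\Omega_T,\\[3pt]
u=g&\text{on }\partial_p\Omega_T.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded domain, $\Omega_T=\Omega\times(0,T)$, $H_0$ is the Heaviside graph, and $g$ is continuous on the parabolic boundary $\partial_p\Omega_T$.

Baroni, Kuusi, Lindfors and Urbano \cite{BKLU} smoothed $H_0$ and showed that a subsequence of the approximate solutions converges uniformly to a solution of \eqref{CD}, which they called physical. Its modulus of continuity is studied in \cite{BKU,BKLU,Liao,GLU}. These works do not address uniqueness. For $p=2$ uniqueness is classical \cite{Ol,Ka,Fr}; see also \cite{AI,PV}. For nonlinear diffusion it is known when the enthalpy has an integrable time derivative \cite{AL}, which excludes moving fronts. Otherwise it is obtained by doubling the variables \cite{Ot,CW,IU,BlP}, a method suited to autonomous equations with lateral data independent of time. Time dependent data are a difficulty for other doubly nonlinear equations too; see \cite{AP} for a recent uniqueness theorem for Trudinger's equation.

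Our main result is that for \eqref{CD} uniqueness is false.

\begin{theorem}\label{A}
Let $p>2$ and let $\Omega$ be the unit ball. There are $T>0$, $\gamma\in(0,1)$ and $G\in C^\gamma([0,T])$, with $G(0)=0$, such that \eqref{CD} with
\begin{equation}\label{datum}
g(x,t)=G(t)-\tfrac12(1-|x|^2)
\end{equation}
has a continuum of solutions $u\in C(\overline{\Omega_T})$, all with the same initial enthalpy. At time $T$ one of them is solid in the whole ball, while another is liquid in a neighborhood of $\partial\Omega$.
\end{theorem}

Each of these solutions is a uniform limit of solutions of uniquely solvable problems, whose data are Lipschitz and converge uniformly to $g$. Hence no rule for selecting a solution, the physical one included, depends continuously on the datum.

We also consider the more general equation
\begin{equation}\label{gen}
\partial_t\big[u+H_0(u)\big]\ni\dv\A(x,t,Du)\qquad\text{in }\Omega_T,
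\end{equation}
with a monotone vector field that is only measurable in $(x,t)$. In this class neither linear diffusion, nor finite energy, nor almost Lipschitz data restore uniqueness.

\begin{theorem}\label{B}
Let $p\ge2$, $\gamma\in(0,1)$, and let $\Omega$ be the unit ball. There are $\Lambda>1$, $T>0$, a measurable $\alpha:\Omega_T\to\{1,\Lambda\}$ and $G\in C^\gamma([0,T])$, with $G(0)=0$, such that the conclusion of Theorem \ref{A} holds for \eqref{gen} with $\A=\alpha(x,t)|\xi|^{p-2}\xi$, and with solutions in $C(\overline{\Omega_T})\cap L^p(0,T;W^{1,p}(\Omega))$.
\end{theorem}

The next theorem identifies the only way in which uniqueness can fail. Let $e$ denote the enthalpy. We shall see that
\[
\mu_+:=\dv\A(x,t,Du_+)-\partial_tu_+
\]
is a nonnegative measure, finite away from the lateral boundary. It is the heat that the liquid gives to the interface. To fix the initial enthalpy we use the condition
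\begin{equation}\label{ND}
\big|\{x\in\Omega:g(x,0)=0\}\big|=0.
\end{equation}

\begin{theorem}\label{C}
Under the assumptions of Paragraph \ref{assump}, the following hold for \eqref{gen}.
\begin{enumerate}
\item[(i)] If two solutions satisfy $u_1<u_2$ on $\partial\Omega\times[0,T]$, then $\int_\Omega(e_1-e_2)_+\,dx$ is nonincreasing in time.
\item[(ii)] Every $g\in C(\partial_p\Omega_T)$ has a largest and a smallest solution. The datum $g+\eta$ has only one solution for all but countably many $\eta\in\R$, and the data with only one solution form a dense $G_\delta$ subset of $C(\partial_p\Omega_T)$.
\item[(iii)] If \eqref{ND} holds and one solution has $\mu_+(\Omega_T)<\infty$, then it is the only solution.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{D}
Under the assumptions of Paragraph \ref{assump} and \eqref{ND}, the solution is unique in each of the following cases.
\begin{enumerate}
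\item[(a)] $[0,T]$ is a finite union of intervals $I$ such that $g\ge0$ on $\partial\Omega\times I$ or $g\le0$ on $\partial\Omega\times I$.
\item[(b)] $\Omega$ is Lipschitz, and on the lateral boundary $g$ is a function of $t$ alone with bounded variation.
\item[(c)] $\A=|\xi|^{p-2}\xi$, $\partial\Omega\in C^2$, and $g$ has an extension in $C^2(\overline{\Omega_T})$.
\item[(d)] $p=2$ and $\A=\xi$.
\end{enumerate}
\end{theorem}

By (b), Theorem \ref{B} is sharp: it fails for Lipschitz $G$. By (d), which is the classical case, the condition $p>2$ in Theorem \ref{A} is sharp. We do not know the best exponent $\gamma$ in Theorem \ref{A}, nor whether that theorem can hold with solutions of finite energy.

Theorem \ref{C} has two consequences for the regularization. First, the largest and the smallest solution are both uniform limits of regularized solutions with the same datum $g$. Thus the limit can depend on how $H_0$ is smoothed. Second, let $u$ be a continuous local solution, and let $B\times(t_1,t_2)$ be a compactly contained cylinder with $u(\cdot,t_1)\ne0$ a.e. in the ball $B$. By (iii), $u$ is there the only solution with its own boundary values, and hence the uniform limit of regularized solutions. Approximability of this kind is a standing assumption in \cite{BKU,GL,GLU}.

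\subsection{Assumptions and the notion of solution}\label{assump}
We take $p\ge2$ and assume that $|B_r(x_0)\setminus\Omega|\ge\delta_\Omega|B_r|$ for some $\delta_\Omega>0$, all $x_0\in\partial\Omega$ and all $r<r_\Omega$. The field $\A(x,t,\xi)$ is measurable in $(x,t)$ and continuous in $\xi$, uniformly in $(x,t)$. For some $\Lambda\ge1$ and all $\xi\ne\xi'$,
\begin{gather*}
|\A(x,t,\xi)|\le\Lambda|\xi|^{p-1},\qquad \langle\A(x,t,\xi),\xi\rangle\ge\Lambda^{-1}|\xi|^p,\\
\langle\A(x,t,\xi)-\A(x,t,\xi'),\xi-\xi'\rangle>0.
\end{gather*}
These are the hypotheses of \cite{BKLU}, specialized to $\beta(u)=u$ and to fields independent of $u$.

\begin{definition}
A \emph{solution} with datum $g$ is a function $u\in C(\overline{\Omega_T})$, with $Du\in L^p_{\rm loc}(\Omega_T)$ and $u=g$ on $\partial_p\Omega_T$, together with a measurable $\chi\in H_0(u)$, such that the enthalpy $e=u+\chi$ satisfies $\partial_te=\dv\A(x,t,Du)$ in the sense of distributions. It is \emph{solid} where $e\le0$ and \emph{liquid} where $e\ge1$.
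\end{definition}

The temperature is a nondecreasing function of the enthalpy. The map $(u,\chi)\mapsto(-u,1-\chi)$ exchanges the two phases and preserves the structure of the equation.

\subsection{Strategy of the proof}
The function $G$ is a sum of infinitely many \emph{flashes}. A flash is a short warm pulse followed by a stronger cold one. On a solid body it leaves no liquid behind, and this gives the solution that is solid at time $T$.

Suppose instead that a liquid layer of thickness $s$ lies along the boundary. The warm pulse crosses it and melts a little more at its far end. The cold pulse is stopped by the latent heat, and only produces a crust of thickness $\ell\ll s$. We remove the crust with a copy of the whole procedure at the smaller scale. In this way an arbitrarily small warming at the finest scale produces a liquid layer of fixed thickness.

The difficulty is that the copy must fit between two consecutive flashes. A pulse of height $M$ and width $L$ reaches depth $s$ with height at least a multiple of $M(L/s)^k$, and the timing works if $k<p$. This inequality holds for every $p>2$, while $k=p=2$ for the heat equation. In Theorem \ref{B} the pulse is helped across the layer by the conductivity.

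The positive results rest on the fact that $\partial_t\chi$ is a measure. Kato's inequality then replaces the doubling of variables, provided we keep the term that lives on the set where two solutions coincide.

\section{Preparatory material}

\subsection{Approximation of the problem}
Let $H_\eps$ be the standard mollification of $H_0$, and let $u_\eps$ solve
\begin{equation}\label{reg}
\partial_t\big[u_\eps+H_\eps(u_\eps)\big]=\dv\A(x,t,Du_\eps)\ \text{ in }\Omega_T,\qquad u_\eps=g\ \text{ on }\partial_p\Omega_T.
\end{equation}
Apart from standard facts about \eqref{reg}, we only quote the following result.

\begin{theorem}[{\cite[Theorem 1.1, Proposition 4.2 and Section 5]{BKLU}}]\label{exist}
Let $g\in C(\partial_p\Omega_T)$. Along a subsequence, $u_\eps$ converges uniformly to a solution $u$ with datum $g$. It satisfies $|u|\le\sup|g|$, and its modulus of continuity on $\overline{\Omega_T}$ depends only on $n,p,\Lambda,\Omega,T,\sup|g|$ and the modulus of continuity of $g$.
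\end{theorem}

\subsection{Notation}
We omit $(x,t)$ from $\A$ and write $p'=p/(p-1)$. The positive and negative parts of a measure $\nu$ are $\nu^\pm$. If $I$ has endpoints $t_1<t_2$, then $[f]_I=f(t_2)-f(t_1)$. We write $a\asymp b$ if $a/b$ stays between two positive constants. For $\delta>0$ we set
\[
h_\delta(r)=\min\{1,(r/\delta-1)_+\},\qquad\Psi_\delta(r)=\int_0^rh_\delta .
\]

\subsection{Kato's inequality}
Let $Q=\mathcal O\times I$ be a bounded open cylinder. Suppose that
\begin{equation}\label{lin}
\partial_tw-\dv\F=\nu\quad\text{in }Q,
\end{equation}
where $w\in C(\overline Q)$, $Dw\in L^p_{\rm loc}$, $\F\in L^{p'}_{\rm loc}$, and $\nu$ is a locally finite signed measure. Then
\begin{equation}\label{chain}
\partial_t\Psi(w)-\dv\big(\Psi'(w)\F\big)+\Psi''(w)\langle\F,Dw\rangle=\Psi'(w)\nu .
\end{equation}
For $\Psi\in C^2$ this follows by mollifying \eqref{lin} in space and time, since the mollifications of $w$ converge locally uniformly. By approximation it also holds if $\Psi'$ is continuous and piecewise linear.

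The next lemma is a parabolic version, up to the boundary, of the inequality of Brezis and Ponce \cite{BrP}.

\begin{lemma}\label{kato}
Assume \eqref{lin}, with $\langle\F,Dw\rangle\ge0$ and with $\F=0$ a.e. on $\{Dw=0\}$. If $w\le0$ on $\partial\mathcal O\times I$, then
\[
\Big[\int_{\mathcal O}w_+\,dx\Big]_I+\nu^-(\{w\ge0\})\le\nu^+(\{w>0\}).
\]
\end{lemma}

\begin{proof}
Let $\lambda_\delta=h_\delta'(w)\langle\F,Dw\rangle\ge0$. By \eqref{chain}, as $\delta\to0$ it converges in distributions to
\[
\lambda_+=\one_{\{w>0\}}\nu-\partial_tw_++\dv(\one_{\{w>0\}}\F),
\]
which is therefore a nonnegative measure. The same argument for $-w$ gives
\[
\lambda_-=-\one_{\{w<0\}}\nu-\partial_tw_--\dv(\one_{\{w<0\}}\F)\ge0.
\]
Since $\F=0$ a.e. on $\{w=0\}$, we have $\lambda_+-\lambda_-=-\one_{\{w=0\}}\nu$. Hence $\lambda_+\ge\one_{\{w=0\}}\nu^-$.

The function $\Psi_\delta(w)$ vanishes near the lateral boundary. So we may test \eqref{chain} with $\zeta\in C_c^\infty(I)$, $0\le\zeta\le1$, and obtain
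\[
\int_Q\zeta\lambda_\delta\,dx\,dt+\int_Q\zeta h_\delta(w)\,d\nu^-\le\nu^+(\{w>0\})+\int_Q\Psi_\delta(w)\zeta'\,dx\,dt.
\]
Let $\delta\to0$, using lower semicontinuity in the first term, and then let $\zeta\uparrow1$.
\end{proof}

\subsection{The heat exchanged at the interface}

\begin{lemma}\label{measures}
For every solution there are nonnegative measures $\mu_\pm$ with
\begin{equation}\label{mu}
\partial_tu_+-\dv\A(Du_+)=-\mu_+,\quad\ \partial_tu_-+\dv\A(-Du_-)=-\mu_-,\quad\ \partial_t\chi=\mu_+-\mu_-.
\end{equation}
Here $\mu_+$ is the limit in distributions of $h_\delta'(u)\langle\A(Du),Du\rangle$ as $\delta\to0$. For $E\Subset\Omega$, the masses of $\mu_\pm$ and the $L^p$ norm of $Du$ on $E\times(0,T)$ are bounded in terms of $p,\Lambda,E,\Omega,T$ and $\sup|u|$. The measures do not charge time slices, $e\in C([0,T];L^1(\Omega))$, and
\begin{equation}\label{balance}
\mu_\pm(E\times I)\le\mu_\mp(E\times I)+|E|
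\end{equation}
for all Borel sets $E\subset\Omega$ and intervals $I$.
\end{lemma}

\begin{proof}
On the open set $\{u>0\}$ we have $\partial_tu=\dv\A(Du)$. So \eqref{chain}, with $w=u$ and $\nu=0$, holds in all of $\Omega_T$ if $\Psi$ vanishes on $(-\infty,\delta]$. Take $\Psi=(r-\delta)_+^2$ and a cut-off function of $x$ alone. This gives the usual Caccioppoli inequality, and hence the bound for $Du_+$. Taking $\Psi=\Psi_\delta$ and letting $\delta\to0$ gives the first equation in \eqref{mu}. The second follows by symmetry, and the third by subtraction.

Testing the first two equations with a cut-off function of $x$ bounds the masses. It also shows that slices have measure zero, because $u$ is continuous. The third equation then gives the continuity of $e$ and \eqref{balance}.
\end{proof}

In particular $\chi(\cdot,0)\in H_0(g(\cdot,0))$, so \eqref{ND} determines $e(\cdot,0)$.

\begin{lemma}\label{stab}
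Let $u_j$ be solutions for fields $\A_j$ with the same $\Lambda$. Suppose that $\A_j(x,t,\cdot)\to\A(x,t,\cdot)$ pointwise for a.e. $(x,t)$, and that $u_j\to u$ uniformly. Then $u$ is a solution for $\A$. Along a subsequence, $e_j(\cdot,t)\rightharpoonup e(\cdot,t)$ for every $t$, and $\mu_{+,j}\to\mu_+$ in distributions.
\end{lemma}

\begin{proof}
Put $w_j=(u_j)_+$, $w=u_+$ and $\F_j=\A_j(Dw_j)$. By Lemma \ref{measures} we may assume that $\chi_j$, $Dw_j$, $\F_j$ and $\mu_{+,j}$ converge weakly, locally, to $\chi\in H_0(u)$, $Dw$, $\F$ and $\mu$. Then $\partial_tw-\dv\F=-\mu$. Write \eqref{chain} with $\Psi=r^2/2$ for $w_j$ and for $w$. Comparing the two identities shows that $\langle\F_j,Dw_j\rangle\to\langle\F,Dw\rangle$ in distributions. Minty's argument now gives $\F=\A(Dw)$. The same applies to the negative parts, so $u$ is a solution. The convergence for every $t$ follows from the equation.
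\end{proof}

\section{Comparing solutions up to the boundary}

\subsection{The comparison principle}
A \emph{subsolution} in $Q=\mathcal O\times I\subset\Omega_T$ is a pair $(v,\chi_v)$ such that $v\in C(\overline Q)$, $Dv\in L^p_{\rm loc}$, $\chi_v\in H_0(v)$, $\chi_v\in C(\overline I;L^1(\mathcal O))$, $\partial_t\chi_v$ is a locally finite measure, and $e_v=v+\chi_v$ satisfies $\partial_te_v\le\dv\A(Dv)$.

\begin{proposition}\label{comp}
Let $v$ be a subsolution and $u$ a solution, with $v\le u$ on $\partial\mathcal O\times I$. If $\partial_t(\chi_v-\chi_u)$ has finite total variation on $\{v\ge u\}$, then $\int_{\mathcal O}(e_v-e_u)_+\,dx$ is nonincreasing in time.
\end{proposition}

\begin{proof}
Put $w=v-u$, $\omega=\chi_v-\chi_u$, $\F=\A(Dv)-\A(Du)$ and $\pi=\partial_t\omega$. Then \eqref{lin} holds with a measure $\nu\le-\pi$. Thus $\nu^+\le\pi^-$ and $\nu^-\ge\pi^+$, and Lemma \ref{kato} gives
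\[
\Big[\int_{\mathcal O}w_+\,dx\Big]_I\le-\pi(\{w>0\})-\pi^+(\{w=0\}).
\]
By mollification, $-\pi^-\le\partial_t\omega_+\le\pi^+$. Moreover $\omega_+=\omega$ on the open set $\{w>0\}$, and $\omega_+=0$ on the open set $\{w<0\}$. Hence
\[
\Big[\int_{\mathcal O}\omega_+\,dx\Big]_I\le\pi(\{w>0\})+\pi^+(\{w=0\}).
\]
Since $w\omega\ge0$, we have $(e_v-e_u)_+=w_++\omega_+$. We add the two inequalities, which also hold on every subinterval of $I$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
(i) The set $\{u_1\ge u_2\}$ has positive distance from the lateral boundary. So Lemma \ref{measures} allows us to apply Proposition \ref{comp}.

(ii) Let $u^\eta$ be a solution with datum $g+\eta$ given by Theorem \ref{exist}. By (i), $e^\eta$ is nondecreasing in $\eta$. Also by (i), every solution whose datum $g'$ satisfies $|g'-g|<\eta$ obeys
\begin{equation}\label{sandwich}
e^{-\eta}\le e\le e^\eta .
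\end{equation}
By equicontinuity and Lemma \ref{stab}, the limits $\overline e$ and $\underline e$ of $e^\eta$ and $e^{-\eta}$, as $\eta\downarrow0$, are enthalpies of solutions $\overline u$ and $\underline u$ with datum $g$. They are the largest and the smallest.

The monotone function $\eta\mapsto\int_{\Omega_T}e^\eta$ has at most countably many jumps. At every other $\eta$ the two extremal solutions for $g+\eta$ coincide. By \eqref{sandwich}, the map $g\mapsto\int_{\Omega_T}(\overline e-\underline e)$ is upper semicontinuous. Its zero set is therefore a $G_\delta$, and we have just seen that it is dense.

Note that $u^\eta-\eta$ is a limit of solutions of \eqref{reg} with datum $g$ and with $H_\eps(\cdot+\eta)$ in place of $H_\eps$. A diagonal argument gives the approximation of $\overline u$ and $\underline u$ stated in the Introduction.

(iii) Let $u$ have $\mu_+(\Omega_T)<\infty$, and let $\overline\mu_\pm$ be the measures of $\overline u$. The function $w=\overline u_+-u_+$ is nonnegative and vanishes on $\partial_p\Omega_T$. It satisfies \eqref{lin} with $\F=\A(D\overline u_+)-\A(Du_+)$ and $\nu=\mu_+-\overline\mu_+$. Lemma \ref{kato} gives
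\[
\nu^-(\Omega_T)\le\nu^+(\Omega_T)\le\mu_+(\Omega_T).
\]
So $\overline\mu_+$ is finite, and by \eqref{balance} so are $\mu_-$ and $\overline\mu_-$. Proposition \ref{comp} and \eqref{ND} now give $\overline e\le e$. By symmetry $e\le\underline e$. \qed

\subsection{Proof of Theorem \ref{D}}
In the first three cases we verify the condition in Theorem \ref{C}(iii).

(a) If $g\ge0$ on $\partial\Omega\times I$, Lemma \ref{kato} with $w=u_-$ and $\nu=-\mu_-$ gives
\begin{equation}\label{onesign}
\mu_-(\Omega\times I)\le-\Big[\int_\Omega u_-\,dx\Big]_I .
\end{equation}
The case $g\le0$ is symmetric. By \eqref{balance}, both $\mu_\pm$ are finite on $\Omega_T$.

(b) Let $u$ be a solution from Theorem \ref{exist} with datum $g_\eta={\rm sign}(g)(|g|-\eta)_+$, $\eta>0$. Consider the maximal intervals $I$ on which the lateral datum $g(t)$ does not vanish, and put $M_I=\sup_I|g|$. Then $\sum M_I\le\sup|g|+{\rm Var}\,g$. Only finitely many have $M_I>\eta$, and outside these the lateral values of $g_\eta$ vanish.

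Take such an interval, say with $g>0$. Write $M=M_I$ and $\rho={\rm dist}(x,\partial\Omega)$. We apply \eqref{chain} with $w=u_++\rho$, $\F=\A(Du_+)$, $\nu=-\mu_+$ and $\Psi=\Psi_M$. Near the lateral boundary $\Psi_M(w)=0$, because $g_\eta<M$. On $\{\rho\ge2M\}$ we have $h_M(w)=1$. The remaining layer has measure at most $cM$, and there $h_M'(w)\langle\F,Dw\rangle\ge-c/M$ by Young's inequality. Hence
\[
\mu_+(\{\rho\ge2M\}\times I)\le c\,(M+|I|)-\Big[\int_\Omega u_+\,dx\Big]_I .
\]
On the layer we use \eqref{balance} and \eqref{onesign}. Since the right-hand sides of the last display and of \eqref{onesign} are both nonnegative, we obtain for both signs
\[
\mu_\pm(\Omega\times I)\le c\,(M_I+|I|)-\Big[\int_\Omega|u|\,dx\Big]_I .
\]
By symmetry this also holds if $g<0$ on $I$. On the complementary intervals it holds without the first term, by \eqref{onesign} and its counterpart for $\mu_+$. The sum over all intervals telescopes, so $\mu_+(\Omega_T)\le c$ independently of $\eta$. We let $\eta\to0$, using Theorem \ref{exist} and Lemma \ref{stab}.

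(c) Let $\rho\in C^2(\overline\Omega)$ be positive in $\Omega$ and equal to the distance from $\partial\Omega$ near the boundary. Put $\hat g=g-K\rho$ and $b(r)=r+H_\eps(r)$. For large $K$ we have $\hat g<-1$ outside a tubular neighborhood of $\partial\Omega$, while inside it the outer normal derivative of $\hat g$ is at least $1$. Integrating along the normals gives $\int_\Omega H_\eps'(\hat g)\,dx\le c$. Thus $\partial_tb(\hat g)$ and $f=\partial_tb(\hat g)-\dv\A(D\hat g)$ are bounded in $L^1(\Omega_T)$, uniformly in $\eps$.

For these data \eqref{reg} has a finite energy solution with $\partial_tu_\eps\in L^2(\Omega_T)$; this is the standard estimate obtained by testing with $\partial_t(u_\eps-g)$. Put
\[
w=u_\eps-\hat g,\quad z=b(u_\eps)-b(\hat g),\quad\F=\A(Du_\eps)-\A(D\hat g),\quad\varphi=h_\delta(u_\eps).
\]
We test $\partial_tz-\dv\F=-f$ with $S+\varphi|S|$, where $S=\max\{-1,\min\{1,w/\kappa\}\}$. The term containing $DS$ is nonnegative, because $0\le\varphi\le1$. Both $\F$ and $\partial_tz$ vanish a.e. on $\{w=0\}$, so $\kappa\to0$ gives
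\[
\int_{\Omega_T}\big(\partial_t|z|+\varphi\,\partial_tz+\langle\F,D\varphi\rangle\big)\,dx\,dt\le2\|f\|_{L^1}.
\]
Here $\partial_t|z|$ and $\varphi\,\partial_tb(u_\eps)$ are time derivatives of uniformly bounded functions. The integral of $\langle\A(D\hat g),D\varphi\rangle$ is bounded by the divergence theorem. Therefore
\[
\frac1\delta\int_{\{\delta<u_\eps<2\delta\}}|Du_\eps|^p\,dx\,dt\le c
\]
for all small $\eps$ and all $\delta$. By lower semicontinuity the same holds for the limit $u$, and Lemma \ref{measures} gives $\mu_+(\Omega_T)\le c$.

(d) For each $t$ the function $W=\int_0^t(\overline u-\underline u)\,dt'$ is continuous, nonnegative and zero on $\partial\Omega$. It satisfies $\Delta W=\overline e-\underline e\ge0$. Hence $W=0$. \qed

\section{Transporting heat away from the boundary}

\subsection{The dipole profile}
A pulse on a half-line with an absorbing end spreads like a dipole solution. For the $p$-Laplacian its similarity exponents are anomalous; see Bernis, Hulshof and V\'azquez \cite{BHV} and Iagar and V\'azquez \cite{IV}. The following lemma belongs to that circle of ideas. We prove it directly in the form we need.

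\begin{lemma}\label{dipole}
Let $p>2$. There are $k_0\in(1,p)$ and $F\in C^1([0,1])$, positive in $(0,1)$, such that $\Phi=|F'|^{p-2}F'$ is $C^1$ and
\[
\Phi'+zF'+k_0F=0,\qquad F(0)=F(1)=0,\qquad F'(1)<0,\qquad zF'\le F.
\]
\end{lemma}

\begin{proof}
For $k>1$ consider
\[
\Phi+zF=P:=1-(k-1)\int_0^zF,\qquad F(0)=0.
\]
This is a first order system for $(F,P)$ with a continuous right-hand side of at most linear growth. So it has solutions on $[0,\infty)$, and they form a compact family in $C^1_{\rm loc}$ when $k$ ranges over a compact set. They satisfy $\Phi'+zF'+kF=0$ and $F'(0)=1$.

Let $(0,z_0)$ be the maximal interval on which $F>0$. There $\Phi'<0$ wherever $\Phi\ge0$. Moreover $\Phi$ cannot remain nonnegative, since then $P\to-\infty$. So $F$ is increasing and strictly concave on some $(0,z_1)$, and $F'<0$ on $(z_1,z_0)$. In particular $zF'<F$.

We claim that, for $k=p$, every solution has $P<0$ somewhere in $(0,z_0)$. By compactness the same is then true of a solution with some $k=k_0<p$. Beyond that point $\Phi\le P\le-c$, so $z_0<\infty$ and $F'(z_0)<0$. The function $z_0^{-p/(p-2)}F(z_0z)$ is as required.

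To prove the claim, let $k=p$ and put
\[
X=z|F'|/F,\qquad Y=z^pF^{2-p},\qquad S=z^{p-1}F^{1-p}P.
\]
Then $(F^{p-1}S)'=(p-1)z^{p-2}\Phi=X^{p-2}(F^{p-1})'$. Since $X<1$ on $(0,z_1)$, this gives $S(z_1)<1$. On $[z_1,z_0)$ we have
\begin{equation}\label{phase}
X^{p-1}=Y-S,\qquad zS'=(p-1)X(S-X^{p-2}),\qquad zY'=Y\big(p+(p-2)X\big),
\end{equation}
and $Y\to\infty$ as $z\to z_0$. Set
\[
X_*=(p-1)^{\frac1{p-2}},\qquad\kappa=\max_{0\le x\le1}(x-x^{p-1})=\frac{p-2}{(p-1)X_*}<1,
\]
and $\phi(x)=1+\kappa x^{p-1}-x^{p-2}$. The function $\phi$ decreases on $[0,X_*]$, with $\phi(1)=\kappa$ and $\phi(X_*)=0$. Considering $x\le1$ and $x\ge1$ separately, we find
\[
x\phi(x)\le\min\{x,\kappa\}+\kappa x^{p-1}\qquad\text{on }[0,X_*].
\]
Let $Z=1+\kappa X^{p-1}-S=1+\kappa Y-(1+\kappa)S$, so that $Z(z_1)>0$. At a zero of $Z$ with $X\le X_*$, \eqref{phase} gives
\begin{align*}
\frac{zZ'}{1+\kappa}&=\kappa\Big(\frac1{1+\kappa}+X^{p-1}\Big)\big(p+(p-2)X\big)-(p-1)X\phi(X)\\
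&\ge\frac{\kappa\,(p+(p-2)X)}{1+\kappa}-(p-1)\min\{X,\kappa\}>0.
\end{align*}
The last inequality need only be checked at $X=0$, and at $X=\kappa$, where it says that $\kappa<1$.

Thus $Z>0$ as long as $X\le X_*$. Since $Z>0$ means $(1+\kappa)X^{p-1}>Y-1$, the function $X$ does reach $X_*$. At that point $S<1+\kappa X_*^{p-1}=X_*^{p-2}$. From then on \eqref{phase} shows that $S$ decreases and $X$ increases, so $S-X^{p-2}\le-c$. Finally $S'=(p-1)(S-X^{p-2})(-\log F)'$, and $F\to0$ as $z\to z_0$; if $z_0=\infty$ this follows from $X\ge X_*$. Hence $S$ becomes negative, and so does $P$.
\end{proof}

\subsection{The geometric setting}
From now on $\Omega$ is the unit ball and $\A=\alpha|\xi|^{p-2}\xi$, with $\alpha$ radial. We use the depth variable and the weight
\[
y=\int_{|x|}^1r^{-\frac{n-1}{p-1}}\,dr\ge1-|x|,\qquad m=|x|^{(n-1)p'}\le1.
\]
For functions of $(y,t)$ the subsolution inequality reads
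\begin{equation}\label{1d}
m\,\partial_t(v+\chi)\le\partial_y\big(\alpha|v_y|^{p-2}v_y\big).
\end{equation}
We fix a small $y_0\in(0,1)$ such that $m\ge1/2$ in the collar $\{0<y<y_0\}$. If $p>2$ we also fix $k\in(k_0,p)$ and require $m\ge(k_0+1)/(k+1)$ there. Then $(1-m)zF'\le(mk-k_0)F$, that is,
\begin{equation}\label{Fsub}
\Phi'\ge-m\,(zF'+kF).
\end{equation}

A \emph{barrier} is a Lipschitz subsolution with finitely many Lipschitz fronts, whose enthalpy is allowed to jump downwards at finitely many times. We check \eqref{1d} pointwise away from finitely many curves. On these curves, with $q=\alpha|v_y|^{p-1}$, the following are admissible:
\begin{itemize}
\item a convex corner inside one phase, where $\alpha$ is constant;
\item a front $y=\sigma(t)$ with liquid on the left and solid on the right, if $m\sigma'\le q_{\rm left}-q_{\rm right}$;
\item a front with solid on the left and liquid at temperature zero on the right, if its speed is at least $2q_{\rm left}$.
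\end{itemize}
Barriers can be glued along regions where $v=0$ and $\chi=1$.

Until Paragraph \ref{limit}, all solutions have lateral data that are piecewise linear functions of $t$. Their measures $\mu_\pm$ are finite by the proof of Theorem \ref{D}(a). So Proposition \ref{comp} compares them with any barrier, in the ball or in an annulus. Unless stated otherwise, $\alpha=1$.

Our simplest barrier is the \emph{wedge}. Given a depth $y_1$, a level $b>0$ and a duration $\Theta$, it is
\begin{equation}\label{wedge}
v=-\frac bh\Big(y_1+h+\frac{2ht}\Theta-y\Big)_+,\qquad h=(b^{p-1}\Theta)^{1/p},
\end{equation}
for $y>y_1$ and $0\le t\le\Theta$, and it is liquid where it vanishes. It decreases in time, it is linear in the solid, and its front has speed $2h/\Theta=2(b/h)^{p-1}$. Moreover $v\le-b$ at $y=y_1$, and the solid part lies in $\{y\le y_1+3h\}$.

\begin{lemma}\label{melt}
Let $2X<y_0$ and $b=(X^p/\Theta)^{1/(p-1)}\le1/16$. Suppose that for $0\le t\le\Theta$ we have $u\ge-b$ on $\{y\le2X\}$ and $u\ge16b$ on $\partial\Omega$. Then $u$ is liquid on $\{y<X\}$ at time $\Theta$.
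\end{lemma}

\begin{proof}
Let $c=2X/\Theta$. Define a continuous $W$ by $W=-b$ on $(-\infty,0]$ and
\[
(W')^{p-1}=c\,\big(W+b+1+\one_{\{W>0\}}\big)\qquad\text{on }(0,\infty).
\]
Then $v=W(ct-y)$, with $\chi=\one_{\{v>0\}}$, satisfies $0\le\partial_t(v+\chi)\le\partial_y(|v_y|^{p-2}v_y)$, so it is a barrier. While $W+b\le2$ we have $b/X<W'\le8b/X$. Hence $W(X)>0$ and $W(2X)\le15b$. We conclude by comparison on $\{y<2X\}$.
\end{proof}

\subsection{Choice of the scales}
We use a sequence $s_j\downarrow0$. To $s=s_j$ we attach a waiting time $\tau=\tau_j$, and the height $M$ and duration $d$ of a pulse. We always put $\ell=(M^{p-1}d)^{1/p}$ and
\[
C_0=576,\qquad C_1=3\,(3C_0^{p-1})^{1/p},\qquad\varrho=C_1\ell.
\]
The symbols $o$, $O$ and $\asymp$ refer to $j\to\infty$.

\smallskip\noindent\emph{Case A (Theorem \ref{A}).} Here $p>2$ and $N=2$. For $0<\theta<\min\{1/2,1/(p-1)\}$ put
\begin{gather*}
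s_j=j^{-1/\theta},\qquad\tau=s^{p-\theta(p-2)},\qquad M=s^{\theta/2},\\
a=s^{\theta-\theta^2},\qquad L=s\,(a/M)^{1/k},\qquad d=L^pM^{2-p}.
\end{gather*}
Then $L=o(s)$ and $\ell=LM^{1/p}=s^\lambda$, where $\lambda=1+(\theta/2-\theta^2)/k+\theta/(2p)$. As $\theta\to0$,
\[
\lambda\big(p-\theta(p-1)\big)-\big(p-\theta(p-2)\big)=\frac{p-k}{2k}\,\theta+O(\theta^2).
\]
Since $k<p$, we can fix $\theta$ so small that
\begin{equation}\label{key}
\ell^{\,p-\theta(p-1)}=o(\tau).
\end{equation}

\smallskip\noindent\emph{Case B (Theorem \ref{B}).} Here $p\ge2$. Choose $\beta>1$ so close to $1$ that $\theta_0=(p-\beta)/(p-1)$ satisfies $\theta_0\ge\gamma\beta$ and $1+\theta_0>\beta$. Fix $\theta$ with $\theta_0<\theta<\min\{1,p'\theta_0\}$. Let $\delta_0=18^{1-p}/8$, and take $N\ge32C_1$ so large that $(2N/\delta_0)(8C_1/N)^\beta\le1$. Put
\[
s_j=(1+\delta_0/N)^{-j},\qquad\tau=s^\beta,\qquad d=\tau/10,\qquad\ell=s/N.
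\]
This determines $M$, and $M\asymp s^{\theta_0}$.

\smallskip
In both cases, let $i=i(j)$ be the largest index with $s_i\ge4\varrho$, and set
\[
t_j=2\sum_{j'>j}\tau_{j'},\qquad K_j=\frac{s_j^{\theta-1}}{9N^2}.
\]
Note that $K_j\uparrow\infty$.

\begin{lemma}\label{scales}
In both cases $M\to0$, $s_j^p/t_j\to0$, and
\begin{equation}\label{sc1}
\ell^\theta=o(M),\qquad M\ell^p/\tau=o\big(\ell^{\theta(p-1)}\big).
\end{equation}
Moreover, for large $j$,
\begin{equation}\label{sc2}
4\varrho\le s_i\le8\varrho\le s/4,\qquad t_j\le s_j^{p-\theta(p-1)},\qquad10d\le\tau,\qquad t_i\le\tau.
\end{equation}
\end{lemma}

\begin{proof}
The two limits follow from the definitions and $t_j\ge2\tau_{j+1}$. The first chain in \eqref{sc2} holds because $s_i/s_{i+1}\le2$ for large $i$, and because $\ell=o(s)$ in Case A and $N\ge32C_1$ in Case B.

In Case A, \eqref{sc1} follows from $\ell\le s$ and \eqref{key}, and $d=o(\tau)$ from $L\le s$ and $s^\theta=o(M)$. Comparing the sum with an integral gives
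\[
t_j\le\frac{2\theta}{p-\theta(p-1)}\,s_j^{p-\theta(p-1)}\le s_j^{p-\theta(p-1)}.
\]
Then $t_i=o(\tau)$ by \eqref{key}.

In Case B we have $M\ell^p/\tau\asymp s^{p\theta_0}$, so \eqref{sc1} holds by the choice of $\theta$. Summing the geometric series gives $t_j\le2Ns_j^\beta/\delta_0$. This implies the bound for $t_j$, since $\beta>p-\theta(p-1)$. It implies $t_i\le\tau$ by the choice of $N$.
\end{proof}

Let $f$ be continuous, zero outside $(0,5)$, equal to $1$ on $[1,2]$ and to $-C_0$ on $[3,4]$, and linear on the three remaining intervals. The \emph{flash} of index $j$ is the lateral datum $Mf(t/d)$ on $[0,5d]$. In Case B it comes with the coefficient
\begin{equation}\label{window}
\alpha=N^{p-1}\ \text{ on }\{6\ell<y<s-\ell\}\times(d,2d),\qquad\alpha=1\ \text{ elsewhere}.
\end{equation}
In Case A we always have $\alpha\equiv1$. In the rest of this section $j$ is large.

\subsection{A flash on a solid body}

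\begin{lemma}\label{solid}
If a solution is solid in $\Omega$ at the beginning of a flash, it is solid in $\Omega$ at its end.
\end{lemma}

\begin{proof}
Exchange the phases. The new solution $u$ is liquid at time $0$, and its lateral values are at least $-M$. Hence $u\ge-M$. We compare it in the ball with the wedge \eqref{wedge} for $y_1=0$, $b=M$ and $\Theta=4d$. This wedge is constant for $y\ge6\ell$, so \eqref{window} does not affect it. Thus $u$ is liquid on $\{y>6\ell\}$ at time $4d$.

On $[3d,4d]$ the lateral value is $C_0M$. Lemma \ref{melt} applies with $X=6\ell$ and $\Theta=d$, since then $M\le b\le36M$. So $u$ is liquid everywhere at time $4d$. It stays liquid, because its lateral values are nonnegative afterwards.
\end{proof}

\subsection{A flash on a liquid layer}
Put $t^*=2\tau-t_i\in[\tau,2\tau]$. We first confine the crust and show that its temperature relaxes.

\begin{lemma}\label{crust}
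There is a barrier $v^c\le0$ on $[2d,t^*]$ which is liquid for $y>2\varrho$ and satisfies $v^c(0,t)\le Mf(t/d)$ and $v^c(y,t^*)\ge-K_iy$.
\end{lemma}

\begin{proof}
On $[2d,5d]$ we use the wedge with $y_1=0$, $b=C_0M$ and $\Theta=3d$. Then $3h=\varrho$. At time $5d$ it equals $-b_0(1-y/\varrho)_+$, where $b_0=3C_0M$. On $[5d,t^*]$ we use
\[
v^c=-b(t)\Big(1-\frac{|y-\zeta(t)|^{p'}}{\varrho^{p'}}\Big)_+,\qquad b'=-\frac{(p'b)^{p-1}}{5\varrho^p},\qquad\zeta=\varrho\,\frac{b_0-b}{b_0-b_1},
\]
where $b(5d)=b_0$ and $b_1=b(t^*)$. It starts below the wedge, and $0\le\zeta\le\varrho$. Since $t^*-5d\ge\tau/2$, the equation for $b$ gives $b_1^{p-1}\le cM\ell^p/\tau$. By \eqref{sc1}, $b_1=o(\ell^\theta)$, and in particular $b_1\le b_0/2$.

In the solid, using $p'\le2$,
\[
\partial_tv^c\le|b'|+p'b\,\zeta'/\varrho\le5|b'|=\partial_y\big(|v^c_y|^{p-2}v^c_y\big).
\]
At the front $q=(p'b/\varrho)^{p-1}$, and the speed is $\zeta'=q/(5(b_0-b_1))\ge2q$. So $v^c$ is a barrier. At time $t^*$ we have $\zeta=\varrho$, and convexity gives $v^c\ge-p'b_1y/\varrho$. Finally $b_1/\varrho=o(\ell^{\theta-1})=o(K_i)$.
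\end{proof}

Next we describe the solid beyond the liquid layer. Let $\psi=0$ on $[0,1]$ and $\psi(z)=\int_1^z(3-r)^{1/(p-1)}\,dr$ on $[1,2]$. For $\sigma\in[s/2,2s]$ and $0<K\le K_j$ define
\[
V_\sigma(y)=\begin{cases}\max\{-\sigma^\theta\psi(y/\sigma),-Ky\}&\text{if }y\le2\sigma,\\-Ky&\text{if }y\ge2\sigma,\end{cases}
\qquad E_{\sigma,K}=V_\sigma+\one_{\{y<\sigma\}}.
\]
The difference of the two entries of the maximum is convex on $[\sigma,2\sigma]$. It is positive at $\sigma$, and negative at $2\sigma$ because $\psi(2)\ge1$. So they cross once, transversally, in a convex corner. With $z=y/\sigma\in[1,2]$, the first entry satisfies
\[
\partial_\sigma V=\sigma^{\theta-1}(z\psi'-\theta\psi)\in[0,4\sigma^{\theta-1}],\qquad\partial_y\big(|V_y|^{p-2}V_y\big)=\sigma^{(\theta-1)(p-1)-1}.
\]
In particular $E_{\sigma,K}$ is nondecreasing in $\sigma$. At the front $q_{\rm right}=2\sigma^{(\theta-1)(p-1)}\le c_*/2$, where
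\[
c_*=2^{p+1}s^{(\theta-1)(p-1)}.
\]
Consequently $V_{\sigma(t)}$ satisfies \eqref{1d} in the solid, and its front is admissible, in each of two regimes:
\begin{align}
&\sigma'=-c_*;\label{recede}\\
&0\le\sigma'\le q_{\rm left}/2,\qquad c_*\le q_{\rm left},\qquad\sigma'=o(s^{-\theta}c_*).\label{advance}
\end{align}

\begin{proposition}\label{front}
There are a Lipschitz function $\sigma:[0,2\tau]\to[s/2,2s]$ and a function $U\ge0$, supported in $\{y\le\sigma(t),\ d\le t\le\tau\}$, such that
\begin{itemize}
\item $\sigma(0)=s_j$ and $\sigma(2\tau)\ge s_{j-1}$;
\item $U(0,t)\le M$, and $U=0$ if $y\le2\varrho$ and $t>2d$;
\item for every $K\le K_j$, the pair $(U+V_{\sigma(t)},\one_{\{y<\sigma(t)\}})$ is a barrier in the collar for the coefficient of the flash.
\end{itemize}
\end{proposition}

\begin{proof}
The front follows \eqref{recede}, except during one interval in which it advances. For $R>0$, let $W_R$ be continuous, zero on $(-\infty,0]$, and such that
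\[
(W_R')^{p-1}=c_R(W_R+M)\ \text{ on }(0,\infty),\qquad c_R=\tfrac12M^{p-2}R^{1-p}.
\]
On $(0,R]$ we have $M/(2R)\le W_R'\le M/R$ and $W_R\le M$.

\smallskip\noindent\emph{Case A, injection.} The front recedes in total by at most $2c_*\tau=O(s^{1+\theta})$. On $[d,2d]$ take $U=W_L(c_L(t-d)-y)$. This is a nondecreasing travelling wave with a convex corner, so it satisfies \eqref{1d}. Since $c_Ld=L/2$, we have $U\le M$, and $U(y,2d)\ge M/8$ for $y\le L/4$.

\smallskip\noindent\emph{Case A, transport.} From time $2d$ on take $U=b(t)F((y-2\varrho)/r(t))$, with $F$ extended by zero and
\[
b'=-k\,b^{p-1}r^{-p},\qquad r'=b^{p-2}r^{1-p},\qquad b(2d)=\frac M{8\max F},\qquad r(2d)=\frac L8.
\]
The jump at $2d$ is downwards, since $\varrho=o(L)$. On the support,
\[
\partial_tU=-b^{p-1}r^{-p}(zF'+kF),\qquad\partial_y\big(|U_y|^{p-2}U_y\big)=b^{p-1}r^{-p}\Phi'.
\]
So \eqref{1d} follows from \eqref{Fsub}. The product $br^k$ is constant and comparable to $ML^k=as^k$. We stop when $2\varrho+r=\sigma$. At that time $r\asymp s$ and $b\asymp a$. Since $dt=r^{p-1}b^{2-p}dr$ and $b$ decreases, this stage lasts $O(s^pa^{2-p})=o(\tau)$.

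\smallskip\noindent\emph{Case A, melting.} We keep the same form of $U$, now with $\sigma=2\varrho+r$ and
\[
b'=-(k+1)\,b^{p-1}r^{-p},\qquad r'=\kappa\,(b/r)^{p-1},\qquad\kappa=\tfrac12|F'(1)|^{p-1}.
\]
We continue until $b$ has halved, and then drop $U$ to zero. Since $\kappa b\le1$ and $zF'\le F$,
\[
\partial_tU=-b^{p-1}r^{-p}\big(\kappa b\,zF'+(k+1)F\big)\le-b^{p-1}r^{-p}(zF'+kF).
\]
Thus \eqref{1d} still holds. The identity $r'/r=-\kappa b'/(k+1)$ shows that the front advances by an amount comparable to $as$. This stage again lasts $O(s^pa^{2-p})$, so it ends before $\tau$. At the front
\[
\sigma'=q_{\rm left}/2\asymp(a/s)^{p-1}\asymp c_*s^{-\theta^2(p-1)},
\]
and \eqref{advance} holds because $\theta(p-1)<1$. Both the total recession and $s_{j-1}-s_j$ are $O(s^{1+\theta})=o(as)$. Hence $\sigma(2\tau)\ge s_{j-1}$.

\smallskip\noindent\emph{Case B.} The total recession is at most $2c_*\tau\asymp s^{1+(\theta-\theta_0)(p-1)}=o(\ell)$. On $[d,2d]$ take
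\[
U=W_{9\ell}\big(z(t)-\mathcal R(y)\big),\qquad\mathcal R(y)=\int_0^y\alpha^{-1/(p-1)},
\]
and let $U=0$ afterwards. While $|\sigma-s|\le\ell$, we have $\mathcal R(\sigma)\le9\ell$ and $\alpha=1$ beyond the front. Now $\alpha|U_y|^{p-2}U_y=-(W_{9\ell}')^{p-1}$, and the derivative of this quantity in $y$ is at least $c_{9\ell}W_{9\ell}'/N$. So \eqref{1d} holds if $0\le z'\le c_{9\ell}/N$. Since $c_{9\ell}\asymp\ell/(Md)$ and $M\to0$, every nonnegative speed $z'=O(\ell/d)$ is allowed.

On $[d,3d/2]$ let $z$ grow linearly from $0$ to $\mathcal R(\sigma(3d/2))$. On $[3d/2,2d]$ let $z=\mathcal R(\sigma)$ and
\[
\sigma'=\tfrac12\big(M/(18\ell)\big)^{p-1}=4\delta_0\ell/d.
\]
Then $\sigma'\le q_{\rm left}/2$ and $\sigma'\asymp c_*s^{-(\theta-\theta_0)(p-1)}$. Since $0<(\theta-\theta_0)(p-1)<\theta_0<\theta$, \eqref{advance} holds. The front advances by $2\delta_0\ell$, while $s_{j-1}-s_j=\delta_0\ell$. Hence $|\sigma-s|\le\ell$ throughout, and $\sigma(2\tau)\ge s_{j-1}$.
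\end{proof}

\section{The non-uniqueness proof}

We prove Theorems \ref{A} and \ref{B} together. Fix $j_0$ so large that the results of the previous section hold for $j\ge j_0$, and that $K_j\ge1/y_0$, $4s_j<y_0$ and $C_0M\le1/4$ for these $j$. Let $T=t_{j_0}$.

\subsection{The boundary datum}
For $J>j_0$ we define a lateral datum $G_J$ and a coefficient $\alpha_J$ on $[0,T]$. On $[0,t_J]$ put $G_J=0$ and $\alpha_J=1$. Suppose that they are defined on $[0,t_j]$, where $j_0<j\le J$. The interval $[t_j,t_{j-1}]$ has length $2\tau_j$. We fill it, in this order, with
\begin{itemize}
\item the flash of index $j$;
\item a pause, in which $G_J=0$ and $\alpha_J=1$;
\item a translated copy of $(G_J,\alpha_J)|_{[0,t_{i(j)}]}$, ending at $t_{j-1}$.
\end{itemize}
By \eqref{sc2} these pieces fit, and $i(j)>j$, so the copy is already defined.

The function $G_J$ is a finite sum of flashes on non-overlapping intervals. By induction, $(G_{J+1},\alpha_{J+1})$ is obtained from $(G_J,\alpha_J)$ by inserting flashes of index $J+1$ in intervals that carried no flash. Hence $G_J$ converges uniformly to some $G$ with $G(0)=0$, and $\alpha_J$ converges pointwise to some $\alpha$. In Case A we have $\alpha\equiv1$, and in Case B its values are $1$ and $\Lambda=N^{p-1}$.

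The $C^\gamma$ seminorm of a flash is at most $cM/d^\gamma$. In Case B this is bounded because $\theta_0\ge\gamma\beta$. In Case A it is bounded for small $\gamma$, because $M$ and $d$ are positive powers of $s$. The flashes do not overlap and vanish at their endpoints, so $G\in C^\gamma([0,T])$.

For $0\le\eta\le1/4$ let $u_{J,\eta}$ be the solution with coefficient $\alpha_J$ and datum
\[
G_J(t)+\eta-\tfrac12(1-|x|^2).
\]
It is unique by Theorem \ref{D}(a). By Theorem \ref{exist}, these solutions are bounded by $1$ and equicontinuous. Lemma \ref{solid}, together with comparison with a constant during the pauses, gives
\begin{equation}\label{low}
e_{J,0}(\cdot,T)\le0\qquad\text{in }\Omega.
\end{equation}

\subsection{Iterative estimates}
Put $b_j=((2s_j)^p/t_j)^{1/(p-1)}$ and $\eta_J=16\sup_{j\ge J}b_j$. By Lemma \ref{scales}, $b_j\ge s_j^\theta$ and $\eta_J\to0$. We take $J$ so large that $\eta_J\le1/4$, and write $u=u_{J,\eta_J}$.

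\begin{proposition}\label{iter}
Let $j\ge j_0$ and $1/y_0\le K\le K_j$. Suppose that on $[\bar t,\bar t+t_j]$ the pair $(G_J,\alpha_J)$ is a translate of its restriction to $[0,t_j]$, and that $u(\cdot,\bar t)\ge-Ky$ in the collar. Then
\begin{align}
u&\ge-Ky&&\text{on }\{s_j/2\le y\le y_0\}\times[\bar t,\bar t+t_j],\label{I1}\\
e(\cdot,\bar t+t_j)&\ge E_{s_j,K}&&\text{in the collar}.\label{I2}
\end{align}
\end{proposition}

\begin{proof}
At $y=y_0$ we always have $u\ge-1\ge-Ky_0$. This gives the ordering on the inner boundary of the collar in all comparisons below.

Let first $j\ge J$. Then the lateral value is $\eta_J$ and $\alpha_J=1$. Comparison with the stationary solution $-Ky$ gives $u\ge-Ky$ in the collar. In particular $u\ge-s_j^\theta\ge-b_j$ for $y\le4s_j$. By Lemma \ref{melt} with $X=2s_j$ and $\Theta=t_j$, the solution is liquid on $\{y<2s_j\}$ at the final time. This proves \eqref{I1} and \eqref{I2}.

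Now let $j_0<j\le J$, and assume the proposition for all indices at least $j$. We prove it for $j-1$. Since $K\le K_{j-1}\le K_j$, the induction hypothesis applies on $[\bar t,\bar t+t_j]$. We move the origin of time to $\bar t+t_j$. Then $e(\cdot,0)\ge E_{s_j,K}$, and it remains to study the interval $[0,2\tau]$.

\smallskip\noindent\emph{Step 1. The flash and the pause.} On $[0,t^*]$ we compare $u$ with the barrier of Proposition \ref{front}. From time $2d$ on, we replace it on $\{y<2\varrho\}$ by the barrier of Lemma \ref{crust}. Its value at $y=0$ is then at most $Mf(t/d)$. We obtain $u\ge-Ky$ for $y\ge2\varrho$ during this interval. At its end,
\begin{equation}\label{tstar}
e(\cdot,t^*)\ge E_{\sigma(t^*),K}\ \text{ for }y>2\varrho,\qquad u(\cdot,t^*)\ge-K_iy\ \text{ in the collar}.
\end{equation}

\smallskip\noindent\emph{Step 2. The copy melts the crust.} By \eqref{tstar}, the induction hypothesis applies on $[t^*,2\tau]$ with index $i$ and slope $K_i$. So $u$ is liquid on $\{y<s_i\}$ at time $2\tau$. Moreover, throughout $[t^*,2\tau]$,
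\[
u\ge-K_is_i=-\frac{s_i^\theta}{9N^2}\qquad\text{at }y=y_1:=\Big(1-\frac1N\Big)s_i.
\]

\smallskip\noindent\emph{Step 3. The rest of the layer stays liquid.} The flashes in the copy have index larger than $i$. By \eqref{window}, $\alpha_J=1$ for $y>y_1$ during $[t^*,2\tau]$. Consider the wedge \eqref{wedge} at depth $y_1$, with $b=s_i^\theta/(9N^2)$ and $\Theta=t_i$. By \eqref{sc2},
\[
3h\le3\,(9N^2)^{-1/p'}s_i\le s_i/N.
\]
So its solid part lies in $\{y\le s_i\}$, and $s_i\le s/4$. We glue it to $V_{\sigma(t)}$ and compare on $\{y_1<y<y_0\}\times[t^*,2\tau]$. The initial ordering follows from \eqref{tstar}, since $y_1\ge2\varrho$. Thus $e\ge E_{\sigma(t),K}$ for $y>s_i$ during $[t^*,2\tau]$.

This completes the proof of \eqref{I1} for $j-1$. Together with Step 2, it also gives $e(\cdot,2\tau)\ge E_{\sigma(2\tau),K}\ge E_{s_{j-1},K}$ in the collar, which is \eqref{I2}.
\end{proof}

The initial datum is at least $-(1-|x|)\ge-y$. So the proposition applies with $j=j_0$, $\bar t=0$ and $K=1/y_0$, and gives
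\begin{equation}\label{high}
e_{J,\eta_J}(\cdot,T)\ge1\qquad\text{in }\mathcal L:=\{y<s_{j_0}\}.
\end{equation}
The layer $\mathcal L$ does not depend on $J$.

\subsection{Passing to the limit}\label{limit}
For fixed $J$, the mean of $e_{J,\eta}(\cdot,T)$ over $\mathcal L$ is continuous in $\eta$. This follows from equicontinuity, Lemma \ref{stab} and uniqueness. By \eqref{low} and \eqref{high}, for each $\vartheta\in[0,1]$ the mean equals $\vartheta$ for some $\eta(J,\vartheta)\in[0,\eta_J]$.

We let $J\to\infty$. By Theorem \ref{exist} and Lemma \ref{stab}, a subsequence of $u_{J,\eta(J,\vartheta)}$ converges uniformly to a solution with coefficient $\alpha$ and datum \eqref{datum}. Its enthalpy at time $T$ has mean $\vartheta$ over $\mathcal L$. All these solutions have the initial enthalpy $-\frac12(1-|x|^2)$. By the equation, the temperature and the initial enthalpy determine the enthalpy. So different values of $\vartheta$ give different temperatures. In the same way, $u_{J,0}$ and $u_{J,\eta_J}$ give solutions that at time $T$ are solid in $\Omega$ and liquid in $\mathcal L$, respectively. This proves Theorem \ref{A}.

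For Theorem \ref{B} it remains to bound the energy. During each flash we extend its lateral values into the ball by multiplying them by $(1-y/\ell)_+$. Adding these extensions to $\eta-\frac12(1-|x|^2)$ gives a Lipschitz extension $\hat g$ of the datum of $u_{J,\eta}$. For the extension of a single flash, the integrals of $|D\,\cdot\,|^p$ and $|\partial_t\,\cdot\,|$ add up to at most $c\,(M^p\ell^{1-p}d+M\ell)=2cM\ell$. There are at most $T/d$ flashes of index $j$. Hence
\[
\int_{\Omega_T}\big(|D\hat g|^p+|\partial_t\hat g|\big)\,dx\,dt\le c+c\sum_js_j^{\theta_0+1-\beta}<\infty,
\]
uniformly in $J$ and $\eta$. We test \eqref{reg} with $u_\eps-\hat g$. Since the enthalpy is bounded, this gives
\[
\int_{\Omega_T}|Du_\eps|^p\,dx\,dt\le c+c\int_{\Omega_T}\big(|D\hat g|^p+|\partial_t\hat g|\big)\,dx\,dt.
\]
By lower semicontinuity the bound passes to $u_{J,\eta}$, and then to the limits as $J\to\infty$. This proves Theorem \ref{B}. \qed

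\end{document}
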